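\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{La}[Tm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{On transformation operators for differential equations of higher order:
linear similarity to powers of integration and analyticity of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Triangular transformation operators for ordinary differential equations of order $n\geq 3$ are studied via the linear similarity of the corresponding Volterra operator to the $n$-th power of integration. The question whether their existence forces analyticity of the coefficients is answered. For self-adjoint equations of odd order the answer is positive, with no a priori smoothness. For self-adjoint equations of even order, all the coefficients are analytic wherever the first one is. For general equations the answer is negative for every $n$: the first $\lfloor n/2\rfloor$ coefficients may be arbitrary smooth functions. Necessary and sufficient conditions for the local existence of transformation operators are obtained as well. Two appendices deal with a Riccati equation and with the triangularity of similarity operators.
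\end{abstract}

\section{Introduction}\label{intro}
The differential equations considered in this paper have the form
\begin{equation}\label{1.1}
Ly=\la y,\qquad Ly:=y^{(n)}+\sum_{r=2}^n q_r(x)\,y^{(n-r)}\qquad (n\geq 3),
\end{equation}
where $q_r$ are complex-valued integrable functions on a finite interval $[a,b]$. Let $w(x,\la)$ and $w_0(x,\la)$ be the solutions of \eqref{1.1} and of $y^{(n)}=\la y$, respectively, with the Cauchy data $(1,0,\ldots,0)$ at $x=a$. A (triangular) \emph{transformation operator} for $L$ on $[a,b]$ is an operator
\begin{equation}\label{1.2}
V=I+\int_a^x\mathcal V(x,t)\,\cdot\,dt\quad\text{such that}\quad
w(\cdot,\la)=Vw_0(\cdot,\la)\quad\text{for all } \la,
\end{equation}
where the kernel $\mathcal V$ is bounded. Let $K$ be the Volterra operator in $L_2(a,b)$ which maps $f$ to the solution of $Ly=f$ with zero Cauchy data at $a$, and put $J=\int_a^x\cdot\,dt$. Relation \eqref{1.2} implies the \emph{linear similarity}
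\begin{equation}\label{1.3}
K=VJ^nV^{-1}.
\end{equation}
When we speak of similarity, $V$ in \eqref{1.3} may be any bounded and boundedly invertible operator.

For $n=2$, transformation operators exist for all integrable coefficients, and the Gelfand--Levitan--Marchenko theory rests on them. Similarity of more general Volterra operators to $J$ and $J^2$ was studied by Kalisch \cite{Kal} and L.A.~Sakhnovich \cite{SaL57}. A.L.~Sakhnovich \cite{ALS} proved similarity to the squared integration for the operators generated by matrix strings, under weak smoothness conditions. He then used the similarity to represent fundamental solutions.

The case $n\geq 3$ is different. L.A.~Sakhnovich \cite{SaL58,SaL61} constructed transformation operators for coefficients which are analytic in a sufficiently large complex domain, and Khachatryan \cite{Kha} reduced this domain. The examples of Matsaev \cite{Mat} and L.A.~Sakhnovich \cite{SaL61a} showed that analyticity cannot simply be omitted. They led to the question:
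\begin{center}
\emph{does the existence of a transformation operator imply\\ that the coefficients are analytic?}
\end{center}
The strongest results that we know are due to Malamud \cite{Mal82,Mal90} (see also \cite{Mal94}; we quote them from the survey \cite[Theorems 3 and 4]{Sit}). The answer is positive for the two-term equation $y^{(n)}+qy=\la y$. More generally, if a transformation operator exists and the first $\lfloor n/2\rfloor$ coefficients $q_2,\ldots,q_{\lfloor n/2\rfloor+1}$ are \emph{assumed} to be analytic, then the other coefficients are analytic too. For even $n$ some assumption is needed, as the powers of a Schr\"odinger operator show. To our knowledge, it has remained unknown whether any assumption is needed for odd $n$ and what happens for general self-adjoint equations. We also know of no earlier necessary and sufficient condition for the existence of $V$.

Here we answer these questions. We call $L$ \emph{self-adjoint} if $(Lf,g)=(-1)^n(f,Lg)$ for all $f,g\in C_0^\infty(a,b)$. For self-adjoint $L$ of odd order, the similarity \eqref{1.3} alone implies that all the coefficients are analytic. For self-adjoint $L$ of even order, it suffices to assume the analyticity of one coefficient instead of $n/2$ (Theorem \ref{TmAn}). Without self-adjointness, the first $\lfloor n/2\rfloor$ coefficients are completely free (Theorem \ref{TmFree}). Thus the general answer is negative for every $n\geq 3$, even for real coefficients, and Malamud's theorem is sharp.

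We also show that, for smooth coefficients, similarity is locally equivalent to the existence of a transformation operator with a smooth kernel. Both are equivalent to the existence of a solution $y\sim\E^{\rho x}$ of $Ly=\rho^ny$ in one wide sector of the $\rho$-plane (Theorem \ref{TmCr}). For self-adjoint $L$ this becomes an explicit condition on the coefficients (Theorem \ref{TmGe}). These two criteria are local, and we do not determine the largest interval on which $V$ exists. Theorems \ref{TmAn} and \ref{TmFree} concern the whole given interval.

Our starting point is the idea of \cite{ALS} that the similarity to a power of integration and the representation of solutions can be derived from each other. We apply the similarity operator to exponentials and obtain a solution with good asymptotics in a wide sector. Conversely, we recover $V$ from such a solution. The other tools are classical: Birkhoff's asymptotic solutions \cite{Bir}, the Ramis--Sibuya theorem \cite{Bal}, and the abstract Cauchy--Kovalevskaya theorem \cite{Nir,Nis}. The Laplace transformation of a Riccati equation is familiar from Simon's $A$-function \cite{Sim}. The elliptic character of the problem for $\mathcal V$ is already used in Malamud's work.

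In Section \ref{Bir}, solutions are constructed from the similarity. The converse construction and the general criterion are given in Section \ref{Con}. Self-adjoint equations are treated in Section \ref{SA}, and equations with prescribed coefficients in Section \ref{Free}. Section \ref{Ex} contains examples. Two auxiliary lemmas are proved in the appendices.

We write $\om=\E^{2\pi\I/n}$, $\Omega=\mathrm{diag}\{1,\om,\ldots,\om^{n-1}\}$, and $e_0,\ldots,e_{n-1}$ for the standard basis of $\mathbb C^n$. ``Smooth'' means $C^\infty$, and ``analytic'' means real-analytic (after a change on a set of measure zero). Sectors in the $\rho$-plane are closed, and only their points with sufficiently large $|\rho|$ are considered. Estimates as $\rho\to\infty$ are uniform in $x$. The letters $c$ and $C$ denote positive constants, and $f\asymp g$ means $cg\leq f\leq Cg$.

\section{Linear similarity and Birkhoff solutions}\label{Bir}
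{\bf 1.} Given $y$ and $\rho\neq0$, we introduce the vector $Y=\{Y_m\}_{m=0}^{n-1}$ by
\begin{equation}\label{2.1}
y^{(k)}=\sum_{m=0}^{n-1}(\rho\om^m)^kY_m\qquad(0\leq k<n).
\end{equation}
The equation $(L-\rho^n)y=f$ is equivalent to the system
\begin{equation}\label{2.2}
Y'=(\rho\Omega+Q)Y+\frac{\rho^{1-n}f}{n}\sum_m\om^me_m,\qquad
Q_{ml}=-\frac{\om^m}{n}\sum_{r=2}^nq_r\,\om^{-lr}\rho^{1-r}.
\end{equation}
Note that $\|Q\|_{L_1}=O(1/|\rho|)$. For $f=0$, the vector $U=\E^{-\rho x}Y$ satisfies
\begin{equation}\label{2.3}
U'=\big(\rho(\Omega-I)+Q\big)U.
\end{equation}
The relative growth of the components is governed by
\begin{equation}\label{2.4}
\Re\big(\rho(\om^m-\om^l)\big)=-2|\rho|\sin\frac{\pi(m-l)}{n}\,
\sin\Big(\arg\rho+\frac{\pi(m+l)}{n}\Big).
\end{equation}
For $m\neq l$ this expression may vanish only if $\arg\rho$ is a multiple of $\pi/n$. We fix the sector
\[
\Sigma=\{\rho:\ |\arg\rho|\leq\theta\},\qquad \theta=\frac{\pi}{2}-\frac{\pi}{4n}.
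\]
\begin{Dn}
A \emph{Birkhoff solution in $\Sigma$ near $x_0$} is a solution $y(x,\rho)$ of $Ly=\rho^ny$ on a fixed neighbourhood of $x_0$, which is holomorphic in $\rho\in\Sigma$ and satisfies
\[
y^{(k)}(x,\rho)=\rho^k\E^{\rho x}\big(1+O(1/|\rho|)\big)\qquad(0\leq k<n).
\]
Equivalently, $U=e_0+O(1/|\rho|)$. The same definition is used for $-\Sigma$.
\end{Dn}
Such solutions always exist in the sectors between two consecutive rays $\arg\rho=\pi j/n$ \cite{Bir}. Their existence in the whole of $\Sigma$ is a strong restriction on $L$.
\begin{Rk}\label{RkCor}
Suppose that $U=e_0+O(1/|\rho|)$ is holomorphic in $\Sigma$ and satisfies \eqref{2.3} near $x_0$ up to an error whose $L_1$-norm is $O(\E^{-c|\rho|})$. Then there is a Birkhoff solution in $\Sigma$ near $x_0$. Indeed, the evolution matrix of \eqref{2.3} from $t$ to $x$ is $O(\E^{2|\rho||x-t|})$. Hence the exact solution with the same value at $x_0$ differs from $U$ by $O(\E^{-c|\rho|/2})$ for $|x-x_0|\leq c/4$.
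\end{Rk}

{\bf 2.} We have $w(\cdot,\la)=(I-\la K)^{-1}w(\cdot,0)$ and $w_0(\cdot,\la)=(I-\la J^n)^{-1}1$. The functions $J^{nj}1$ $(j\geq0)$ span a dense subspace of $L_2(a,b)$. Comparing the powers of $\la$, as in \cite[Appendix C]{ALS}, we see that $w=Vw_0$ is equivalent to
\begin{equation}\label{2.5}
KV=VJ^n,\qquad V1=w(\cdot,0).
\end{equation}
In particular, \eqref{1.2} yields \eqref{1.3}.

\begin{Pn}\label{PnB}
Let the coefficients of $L$ be integrable, and let $K$ be similar to $J^n$. Then there is a Birkhoff solution in $\Sigma$ near each $x_0\in(a,b)$.
\end{Pn}
\begin{proof}
Step 1. We may assume that $a=0$. Fix $0<\varepsilon<x_0$. Let $p_\rho$ be the Taylor polynomial of degree $n-1$ of $\E^{\rho x}$ at $x=0$, and put
\[
y:=\rho^nKV\E^{\rho x}=\rho^nVJ^n\E^{\rho x}=V(\E^{\rho x}-p_\rho).
\]
This function is holomorphic in $\rho$, and $(L-\rho^n)y=\rho^nVp_\rho$. Thus the corresponding $Y$ satisfies \eqref{2.2} with a source term which is $O(|\rho|^n)$ in $L_1$. Therefore, for $\rho\in\Sigma$, the vector $U=\E^{-\rho x}Y$ satisfies \eqref{2.3} on $[\varepsilon,b]$ with an exponentially small error.

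By Lemma \ref{LaB}, $\|Vf\|_{L_2(0,x)}\asymp\|f\|_{L_2(0,x)}$ uniformly in $x$ and $f$. Hence
\begin{equation}\label{2.6}
\|y\|_{L_2(0,x)}\asymp|\rho|^{-1/2}\E^{x\Re\rho}\qquad
(\varepsilon/2\leq x\leq b,\ \ \rho\in\Sigma).
\end{equation}

Step 2. We show that $|U|\asymp1$ on $[\varepsilon,b]$. Fix $T>0$. On the interval $\Delta=[x-T/|\rho|,\,x]$, system \eqref{2.2} gives
\[
y(t)=\sum_mY_m(x)\E^{\rho\om^m(t-x)}+O\big(|Y(x)|/|\rho|\big)+O(|\rho|^n).
\]
The functions $s\mapsto\exp(s\,\om^m\rho/|\rho|)$ are linearly independent on $[-T,0]$, uniformly in $\arg\rho$. So the $L_2(\Delta)$-norm of the sum above is $\asymp|\rho|^{-1/2}|Y(x)|$. The upper bound in \eqref{2.6} now yields $|U(x)|\leq C$. It also yields
\[
\|y\|_{L_2(0,\,x-T/|\rho|)}\leq C\E^{-T\cos\theta}|\rho|^{-1/2}\E^{x\Re\rho},
\]
where $C$ does not depend on $T$. For sufficiently large $T$, the lower bound in \eqref{2.6} therefore remains valid with $\Delta$ in place of $(0,x)$. This gives $|U(x)|\geq c$.

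Step 3. Let $m\neq0$. On the rays $\arg\rho=\pm\theta$ we have $|\Re(\rho(\om^m-1))|\geq c|\rho|$ by \eqref{2.4}. We integrate the $m$-th equation in \eqref{2.3} from that end of $[\varepsilon,b]$ for which the exponential factor decays. Since $U$ is bounded, we obtain $U_m=O(1/|\rho|)$ on these rays for $x$ near $x_0$. The function $\rho U_m(x,\rho)$ is $O(|\rho|)$ in $\Sigma$, and so it is bounded in $\Sigma$ by the Phragm\'en--Lindel\"of theorem.

In view of Step 2, it follows that $|U_0|\asymp1$ near $x_0$. The equation for $U_0$ shows that $U_0(x)=U_0(x_0)+O(1/|\rho|)$. It remains to apply Remark \ref{RkCor} to $U/U_0(x_0,\rho)$.
\end{proof}

\section{Construction of the transformation operators}\label{Con}
{\bf 1.} Let $\fp=\{0\}$ or, for even $n$, $\fp=\{0,n/2\}$. Let $\fc$ be the complement of $\fp$ in $\{0,\ldots,n-1\}$. We partition vectors and matrices into blocks accordingly. Suppose that the columns of an $n\times|\fp|$ matrix $Y$ satisfy \eqref{2.2} with $f=0$ and that $Y_\fp$ is invertible. Then $Z=Y_\fc Y_\fp^{-1}$ satisfies the Riccati equation
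\begin{align}\label{3.1}
&Z'=\rho\,\cD Z+\cQ(Z),\\ \nonumber
&\cD Z:=\Omega_\fc Z-Z\Omega_\fp,\qquad
\cQ(Z):=Q_{\fc\fp}+Q_{\fc\fc}Z-ZQ_{\fp\fp}-ZQ_{\fp\fc}Z.
\end{align}
The map $\cD$ multiplies the entry $Z_{ml}$ by $\om^m-\om^l\neq0$, and so it is invertible. In this section $\fp=\{0\}$, so that $Z$ is a column.

\begin{Pn}\label{PnV}
Let the coefficients of $L$ be smooth on $[a,b]$. Let $Z(x,\rho)$ be smooth in $x$ and holomorphic in a half-plane $\Re\rho>R>0$, and put $E=Z'-\rho\cD Z-\cQ(Z)$. Assume that in this half-plane
\begin{equation}\label{3.2}
\partial_x^iZ=O(1/|\rho|),\qquad
\partial_x^iE=O\big(|\rho|^{-N}\E^{-(b-a)\Re\rho}\big)\quad\text{for all } i,N\geq0.
\end{equation}
Then $L$ has a transformation operator on $[a,b]$ with a smooth kernel.
\end{Pn}
\begin{proof}
Iterating the identity $Z=\rho^{-1}\cD^{-1}(Z'-\cQ(Z)-E)$, we see that $Z$ and all its $x$-derivatives have asymptotic expansions in powers of $1/\rho$, uniformly in the half-plane. Put
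\[
U_0=\exp\int_a^x(Q_{\fp\fp}+Q_{\fp\fc}Z)\,dt,\qquad U_\fc=ZU_0,\qquad
y=\E^{\rho x}\sum_mU_m.
\]
The function $\E^{-\rho x}y-1$ has expansions of the same kind, without a constant term. Laplace inversion gives
\[
y(x,\rho)=\E^{\rho x}\Big(1+\int_0^\infty\varkappa(x,s)\E^{-\rho s}ds\Big),
\]
where $\varkappa$ is smooth on $[a,b]\times[0,\infty)$.

The vector $U$ satisfies \eqref{2.3} with the error $EU_0$ in the block $\fc$. Since $\sum_m\om^{mk}Q_{ml}=0$ for $0\leq k\leq n-2$, repeated differentiation of $y$ shows that $(L-\rho^n)y$ is a linear combination of the $x$-derivatives of the entries of $\E^{\rho x}EU_0$, with coefficients of polynomial growth in $\rho$. Hence
\begin{equation}\label{3.3}
(L-\rho^n)y=O\big(\E^{(x-b+a)\Re\rho}\big).
\end{equation}

Put $V_0=I+\int_a^x\varkappa(x,x-t)\,\cdot\,dt$. For $f\in C_0^\infty(a,\infty)$ and $F(\rho)=\int\E^{-\rho t}f(t)dt$, we have
\[
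(V_0f)(x)=\frac1{2\pi\I}\int_{\Re\rho=\tau}y(x,\rho)F(\rho)\,d\rho\qquad(\tau>R).
\]
Thus $LV_0f-V_0f^{(n)}$ is the same integral with $(L-\rho^n)y$ in place of $y$. By \eqref{3.3} and the estimate $F=O(|\rho|^{-2}\E^{-a\Re\rho})$, this integrand is $O(|\rho|^{-2})$. Letting $\tau\to\infty$, we obtain $LV_0f=V_0f^{(n)}$. As $V_0f$ vanishes near $a$, this means $KV_0f^{(n)}=V_0J^nf^{(n)}$. By density, $KV_0=V_0J^n$.

Finally, the function $u=V_0^{-1}w(\cdot,0)$ is smooth, and $u(a)=1$. The operator $V_1=I+\int_a^xu'(a+x-t)\,\cdot\,dt$ commutes with $J$ and maps $1$ to $u$. Therefore $V=V_0V_1$ satisfies \eqref{2.5}, and its kernel is smooth.
\end{proof}

{\bf 2.} We can now prove the general criterion.
\begin{Tm}\label{TmCr}
Let the coefficients of $L$ be smooth near $x_0$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $K$ is similar to $J^n$ on some interval $[a,b]$ with $a<x_0<b$.
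\item[(ii)] $L$ has a transformation operator with a smooth kernel on some interval $[a,b]$ with $a<x_0<b$.
\item[(iii)] There is a Birkhoff solution in $\Sigma$ near $x_0$.
\end{itemize}
\end{Tm}
\begin{proof}
In view of \eqref{2.5} and Proposition \ref{PnB}, we only have to derive (ii) from (iii).

Step 1. The Birkhoff solution gives a solution $Z^0=U_\fc/U_0=O(1/|\rho|)$ of \eqref{3.1} in $\Sigma$. By \eqref{2.4} and Lemma \ref{LaA}, there are also solutions $Z^\pm$ in the sectors
\[
\Sigma_\pm=\Big\{\frac\pi2-\frac{\pi}{3n}\leq\pm\arg\rho\leq\frac\pi2\Big\},
\]
and $\partial_x^iZ^\pm=O(1/|\rho|)$ for all $i$. In $\Sigma\cap\Sigma_\pm$ the expressions \eqref{2.4} do not vanish. By the same lemma, the differences $G^\pm=Z^\pm-Z^0$ are $O(\E^{-c|\rho|})$ there, for $x$ in a smaller neighbourhood of $x_0$. Equation \eqref{3.1} shows that all the derivatives $\partial_x^iG^\pm$ satisfy this estimate too, with one smaller constant $c$.

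By \eqref{3.1}, each $\partial_x^iZ^0$ grows at most polynomially in $\Sigma$. On the boundary rays of $\Sigma$ it is $O(1/|\rho|)$. Hence it is $O(1/|\rho|)$ in $\Sigma$.

Step 2. We glue the three solutions together. Fix $0<\delta<c/2$ and $\chi\in C_0^\infty(\delta,2\delta)$ with $\int\chi=1$, and put $\varphi(u)=\int\chi(s)\E^{-us}ds$. Then $\varphi(0)=1$, and for $\Re\rho\geq0$ and each $N$ we have
\[
|\varphi(\rho-\zeta)|\leq C_N(1+|\rho|)^{-N}\E^{-\delta\Re\rho}\,(1+|\zeta|)^N\E^{2\delta|\zeta|}.
\]
Let $\gamma_\pm$ be the middle rays of $\Sigma\cap\Sigma_\pm$, going from a large circle to infinity, and put
\[
H(x,\rho)=\frac1{2\pi\I}\int_{\gamma_+}G^+(x,\zeta)\frac{\varphi(\rho-\zeta)}{\zeta-\rho}d\zeta
-\frac1{2\pi\I}\int_{\gamma_-}G^-(x,\zeta)\frac{\varphi(\rho-\zeta)}{\zeta-\rho}d\zeta .
\]
For large $\Re\rho$ we have $\partial_x^iH=O(|\rho|^{-N}\E^{-\delta\Re\rho})$ for all $i$ and $N$. (If $\rho$ is close to $\gamma_\pm$, the contour is moved away from $\rho$ inside $\Sigma\cap\Sigma_\pm$.)

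Define $Z$ as $Z^+-H$ above $\gamma_+$, as $Z^0-H$ between the two rays, and as $Z^--H$ below $\gamma_-$. By the Plemelj formula the jumps cancel, and so $Z$ is holomorphic in a right half-plane. Since $Z^0$ and $Z^\pm$ are exact solutions, $Z$ satisfies \eqref{3.2} on every sufficiently short interval around $x_0$. Now (ii) follows from Proposition \ref{PnV}.
\end{proof}

\section{The case of the self-adjoint equations}\label{SA}
In this section we take $\fp=\{0\}$ for odd $n$ and $\fp=\{0,n/2\}$ for even $n$. A formal series $\wh Z=\sum_{j\geq1}z_j(x)\rho^{-j}$ satisfies \eqref{3.1} if and only if
\begin{equation}\label{4.1}
z_1=0,\qquad z_j'=\cD z_{j+1}+\cQ_j\quad(j\geq1),
\end{equation}
where $\cQ_j$ is the coefficient of $\rho^{-j}$ in $\cQ(\wh Z)$. This coefficient involves only those $z_i$ with $i<j$. For smooth $q_r$, the recursion \eqref{4.1} determines the entries of all $z_j$ as universal polynomials in $q_r$ and their derivatives. We will be concerned with the condition
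\begin{equation}\label{4.2}
|z_j(x)|\leq C^j\,j!\qquad\text{for all $j\geq 2$ and all $x$ in a neighbourhood of $x_0$}.
\end{equation}

\begin{Tm}\label{TmAn}
Let $L$ be self-adjoint with integrable coefficients, and let $K$ be similar to $J^n$ on $[a,b]$ $($for instance, let $L$ have a transformation operator$)$.

If $n$ is odd, then all the coefficients of $L$ are analytic on $(a,b)$. If $n$ is even, then all the coefficients are analytic on each open subinterval on which $q_2$ is analytic.
\end{Tm}
\begin{proof}
Step 1. Fix $x_0\in(a,b)$. Proposition \ref{PnB} gives a Birkhoff solution in $\Sigma$ near $x_0$. We construct one in $-\Sigma$ as well.

The identity $(Lf,g)=(-1)^n(f,Lg)$ is local, and so it holds for smooth $f$ vanishing near $a$ and smooth $g$ vanishing near $b$. By approximation, it holds when $f^{(n)}$ and $g^{(n)}$ are integrable, $f$ has zero Cauchy data at $a$, and $g$ has zero Cauchy data at $b$. Hence $(-1)^nK^*$ is the inverse of $L$ with zero Cauchy data at $b$.

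Put $(\mathcal Rf)(x)=f(a+b-x)$. The expression $\wt L=(-1)^n\mathcal RL\mathcal R$ has the form \eqref{1.1}. Its Volterra operator is $\mathcal RK^*\mathcal R$, which is similar to $\mathcal R(J^*)^n\mathcal R=J^n$. Let $\wt y$ be a Birkhoff solution for $\wt L$ in $\Sigma$ near $a+b-x_0$. Then $\E^{\rho(a+b)}\,\wt y(a+b-x,-\rho)$ is a Birkhoff solution for $L$ in $-\Sigma$ near $x_0$.

Step 2. Denote both Birkhoff solutions by $y(x,\rho)$, where $\rho\in\Sigma\cup(-\Sigma)$. For odd $n$, they yield solutions $Z=O(1/|\rho|)$ of \eqref{3.1} in $\Sigma$ and in $-\Sigma$. For even $n$, the function $y(x,-\rho)$ also solves $Ly=\rho^ny$, and its vector \eqref{2.1} is $\E^{-\rho x}(e_{n/2}+O(1/|\rho|))$. Taking the vectors of $y(x,\rho)$ and $y(x,-\rho)$ as the two columns of $Y$, we again obtain solutions $Z=O(1/|\rho|)$ in $\pm\Sigma$.

Now consider the sectors $|\arg\rho\mp\pi/2|\leq\pi/(3n)$. For $m\in\fc$ and $l\in\fp$, the expression \eqref{2.4} does not vanish in them. This is clear for odd $n$. For even $n$, it could vanish only if $m+l\equiv n/2\pmod n$, which is excluded by the choice of $\fp$. Thus Lemma \ref{LaA} provides solutions in these two sectors, and it shows that they are exponentially close to the solutions in $\pm\Sigma$ on the overlaps.

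We use the Ramis--Sibuya theorem (see \cite{Bal}). \emph{Let finitely many open sectors cover a punctured neighbourhood of infinity, and let bounded holomorphic functions with values in a Banach space be given on them. If these functions differ by $O(\E^{-c|\rho|})$ on the overlaps, then they have a common asymptotic expansion $\sum_{j\geq0}z_j\rho^{-j}$, and $\|z_j\|\leq C^{j+1}j!$.}

We apply it to our four solutions, regarded as functions with values in the space of continuous matrix functions on a small interval around $x_0$. Clearly, $z_0=0$. Substituting the expansion into the integrated form of \eqref{3.1}, we see that all $z_j$ are absolutely continuous, that \eqref{4.1} holds almost everywhere, and that \eqref{4.2} is valid.

Step 3. We express the coefficients via $z_2,\ldots,z_n$. Assign the weight $s+i$ to $q_s^{(i)}$, and put $c_m=(\om^m-1)^{-1}$. For $2\leq r\leq n$ and $m\in\fc$, the recursion \eqref{4.1} gives
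\begin{equation}\label{4.3}
(z_r)_{m0}=\frac{\om^mc_m}{n}\sum_{i=0}^{r-2}c_m^{\,i}\,q_{r-i}^{(i)}+P_{mr},
\end{equation}
where $P_{mr}$ is a universal polynomial in the derivatives of weight at most $r-2$. This formula is valid almost everywhere as soon as all the derivatives of weight less than $r$ are absolutely continuous.

The numbers $c_m$ are distinct. There are $n-1$ of them for odd $n$ and $n-2$ for even $n$. So \eqref{4.3} is a Vandermonde system, which can be solved for the $r-1$ derivatives of weight $r$, unless $r=n$ is even. By induction on $r$, these derivatives are polynomials in the entries of $z_2,\ldots,z_r$. In particular, they are absolutely continuous, and the induction continues. If $r=n$ is even, we move the term with $q_2^{(n-2)}$ to the other side and solve for the remaining $n-2$ unknowns.

Thus each $q_r$ is a fixed polynomial in the entries of $z_2,\ldots,z_n$ and, for even $n$ only, in $q_2^{(n-2)}$.

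Step 4. Substitute these polynomials into $\cQ_j$. The equations \eqref{4.1} with $j\geq2$ become a closed system
\begin{equation}\label{4.4}
z'=\mathcal F(x,z),\qquad z=\{z_j\}_{j\geq2}.
\end{equation}
For odd $n$, $\mathcal F$ does not depend on $x$. For even $n$, it depends on $x$ through $q_2^{(n-2)}(x)$ only, and we assume that $q_2$ is analytic near $x_0$.

Let $X_s$ be the Banach space with the norm $\|z\|_s=\sum_j|z_j|s^j/j!$. By \eqref{4.2}, $z(x)$ is continuous near $x_0$ with values in $X_{s_0}$ for some $s_0>0$. We consider $s_0/2\leq s'<s\leq s_0$. Since $i!\,j!\leq(i+j)!$, the product of series and the multiplication by $\rho^{-1}$ are bounded in $X_s$. The functionals $z\mapsto z_j$ $(j\leq n)$ are bounded too. Finally,
\[
\|\{z_{j+1}\}_{j\geq2}\|_{s'}\leq\|z\|_s/(s-s').
\]
Hence $\mathcal F$ is holomorphic from $X_s$ to $X_{s'}$ and holomorphic in $x$. On bounded sets, both its norm and its Lipschitz constant are at most $C/(s-s')$.

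Under these conditions, the Cauchy--Kovalevskaya theorem of Nirenberg and Nishida \cite{Nir,Nis} states that \eqref{4.4} has a solution $\wt z$ with $\wt z(x_0)=z(x_0)$, which is holomorphic in $x$ near $x_0$ with values in $X_s$, where $s=3s_0/4$. Applying the Lipschitz estimate $N$ times with equal steps from $s$ down to $s_0/2$, we get
\[
\|z(x)-\wt z(x)\|_{s_0/2}\leq C\,\frac{(CN|x-x_0|)^N}{N!}.
\]
The right-hand side tends to zero as $N\to\infty$ if $|x-x_0|$ is small. So $z=\wt z$ near $x_0$, and all $z_j$ are analytic there. By Step 3, so are all $q_r$.
\end{proof}

The condition \eqref{4.2}, which appeared in this proof, is also sufficient.
\begin{Tm}\label{TmGe}
Let $L$ be self-adjoint, and let its coefficients be smooth near $x_0$. Then the statements {\rm(i)--(iii)} of Theorem \ref{TmCr} are equivalent to \eqref{4.2}. For odd $n$, they are also equivalent to the analyticity of all the coefficients near $x_0$.
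\end{Tm}
\begin{proof}
Step 1. The proof of Theorem \ref{TmAn} shows that (i) implies \eqref{4.2} and, for odd $n$, analyticity. Conversely, assume \eqref{4.2}. For small $\delta>0$, put
\[
A(x,s)=\sum_{j\geq2}z_j(x)\frac{s^{j-1}}{(j-1)!},\qquad
Z(x,\rho)=\int_0^\delta A(x,s)\E^{-\rho s}ds.
\]
By \eqref{4.1} and \eqref{4.2}, the series for $A$, $\partial_sA$ and $\partial_xA$ converge uniformly for $|s|\leq\delta$. We have $A(x,0)=0$. Moreover, \eqref{4.1} means that $A$ satisfies \eqref{3.1} with the factor $\rho$ in the first term replaced by $\partial_s$, with $\rho^{1-r}$ replaced by $s^{r-2}/(r-2)!$, and with products replaced by convolutions in $s$. Therefore, for $\Re\rho\geq1$, the function $Z$ is $O(1/|\rho|)$ and satisfies \eqref{3.1} with an error $O(\E^{-\delta\Re\rho})$.

It remains to solve a system of order at most two:
\[
U_\fp'=\big(\rho(\Omega_\fp-I)+Q_{\fp\fp}+Q_{\fp\fc}Z\big)U_\fp.
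\]
Here $\Omega_\fp-I$ equals $0$ or $\mathrm{diag}\{0,-2\}$. We prescribe the value $(e_0)_\fp$ at the left end of a small interval around $x_0$. Successive approximations give $U_\fp=(e_0)_\fp+O(1/|\rho|)$ for $\Re\rho\geq1$. Put $U_\fc=ZU_\fp$. Then $U$ satisfies the conditions of Remark \ref{RkCor}, and (iii) follows.

Step 2. Finally, we check that analyticity implies \eqref{4.2}. (This recovers the local form of the existence theorem in \cite{SaL58,SaL61}.) Let all $q_r$ be bounded and holomorphic in a disc of radius at most $1$ around $x_0$, and let $d(x)$ be the distance to its boundary. The Nagumo norms $\|f\|_j=\sup d(x)^j|f(x)|$ satisfy
\[
\|f'\|_{j+1}\leq\E(j+1)\|f\|_j,\qquad\|fg\|_{i+j}\leq\|f\|_i\|g\|_j,\qquad\|f\|_{j+1}\leq\|f\|_j.
\]
For $a_j=\|z_j\|_j/j!$, the recursion \eqref{4.1} gives
\[
a_{j+1}\leq C\Big(1+\sum_{i\leq j}a_i+\sum_{i+i'\leq j}a_ia_{i'}\Big).
\]
Thus $\sum a_jt^j$ is majorized by the solution $\alpha(t)$ of $\alpha=Ct(1+\alpha+\alpha^2)/(1-t)$ with $\alpha(0)=0$, which is holomorphic near $t=0$. This yields \eqref{4.2}.
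\end{proof}

\section{Equations with prescribed coefficients}\label{Free}
We now show that the situation is quite different without self-adjointness.
\begin{Tm}\label{TmFree}
Let $n\geq3$, and let $q_2,\ldots,q_{\lfloor n/2\rfloor+1}$ be arbitrary smooth functions on $[a,b]$. Then there are smooth functions $q_{\lfloor n/2\rfloor+2},\ldots,q_n$ such that $L$ has a transformation operator on $[a,b]$ with a smooth kernel. If the given functions are real, the other ones may be chosen real.
\end{Tm}
\begin{proof}
After a linear change of $x$ we may assume that $b-a<2\pi$. We extend the given coefficients to smooth $2\pi$-periodic functions. The unknown coefficients are $q_r$ with $r>n-\nu$, where $\nu=\lfloor(n-1)/2\rfloor$. For $\fp=\{0\}$, equation \eqref{3.1} takes the form
\begin{align}\label{5.1}
&Z_m'=\rho(\om^m-1)Z_m-\rho^{-1}g_m\qquad(1\leq m<n),\\ \label{5.2}
&g_m=\frac{\om^m-Z_m}{n}\sum_{r=2}^nq_r\,\rho^{2-r}\Big(1+\sum_{l=1}^{n-1}\om^{-lr}Z_l\Big).
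\end{align}
We will choose the unknown coefficients so that this system has a periodic solution which is holomorphic in a half-plane $\Re\rho>R\geq1$. The constants $C$ below do not depend on $R$.

Step 1. Put $\langle k\rangle=1+|k|$ and $W(k,\rho)=\min(\langle k\rangle,|\rho|)^{n-2}$. Let $\cA$ be the Banach space of the series $f=\sum_{k\in\mathbb Z}\wh f(k,\rho)\E^{\I kx}$, where $\wh f(k,\cdot)$ are holomorphic for $\Re\rho>R$, with the norm
\[
\|f\|=\sum_k\ \sup_{\Re\rho>R}W(k,\rho)\,|\wh f(k,\rho)|.
\]
Since $W(k+l,\rho)\leq CW(k,\rho)W(l,\rho)$, we have $\|fg\|\leq C\|f\|\,\|g\|$. We also have
\begin{equation}\label{5.3}
\|q_r\,\rho^{2-r}\|\leq|q_r|_r:=\sum_k\langle k\rangle^{n-r}|\wh q_r(k)|.
\end{equation}
In terms of Fourier coefficients, \eqref{5.1} reads
\begin{equation}\label{5.4}
\wh Z_m(k,\rho)=\frac{c_m\,\wh g_m(k,\rho)}{\rho\,(\rho-\mu_m(k))},\qquad
\mu_m(k):=\I kc_m,\quad c_m=\frac1{\om^m-1}.
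\end{equation}
Here $\Re\mu_m(k)=(k/2)\cot(\pi m/n)$. These real parts form finitely many arithmetic progressions. So there is $\eta\in(0,1)$ such that arbitrarily large $R$ lie at a distance at least $\eta$ from all of them. We use only such $R$. The set
\[
M(k)=\{m:\ \Re\mu_m(k)>R\}
\]
has at most $\nu$ elements, since $\cot(\pi m/n)$ takes each sign exactly $\nu$ times.

Step 2. We first solve a linear problem. Given $h=\{h_m\}\in\cA^{n-1}$, we look for $q_r$ $(r>n-\nu)$ and $Z$ satisfying \eqref{5.4} with
\begin{equation}\label{5.5}
g_m=h_m+\frac{\om^m}{n}\sum_{r>n-\nu}q_r\,\rho^{2-r}.
\end{equation}
To remove the poles in \eqref{5.4}, we require that
\[
\wh g_m(k,\mu_m(k))=0\qquad\text{for } m\in M(k).
\]
We use the last $|M(k)|$ numbers $\wh q_r(k)$ for this purpose and set the other unknown $\wh q_r(k)$ equal to zero. The resulting linear system for $(\I k)^{2-r}\wh q_r(k)$ has the matrix $\{c_m^{2-r}\}$. It is invertible, because the powers are consecutive and the numbers $c_m$ are distinct and nonzero. Only finitely many such matrices occur. Since $|\mu_m(k)|\asymp|k|$, we obtain
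\[
\langle k\rangle^{n-r}|\wh q_r(k)|\leq C\max_{m\in M(k)}W(k,\mu_m(k))\,|\wh h_m(k,\mu_m(k))|.
\]
Hence $|q_r|_r\leq C\|h\|$, and $\|g\|\leq C\|h\|$ by \eqref{5.3}.

Now define $Z$ by \eqref{5.4}. If $m\notin M(k)$, then $|\rho-\mu_m(k)|\geq\eta$ in the half-plane. If $m\in M(k)$, then the quotient is holomorphic, and in the disc $|\rho-\mu_m(k)|\leq\eta/2$ we estimate it by the maximum principle. The weight $W$ varies by a bounded factor in this disc. Altogether, we have constructed a linear map $h\mapsto(\{q_r\}_{r>n-\nu},Z)$, which commutes with translations in $x$ and satisfies
\begin{equation}\label{5.6}
|q_r|_r\leq C\|h\|,\qquad\|\rho Z\|\leq C\|h\|,\qquad\|Z\|\leq C\|h\|/R.
\end{equation}

Step 3. Formulas \eqref{5.2} and \eqref{5.5} agree if and only if
\begin{equation}\label{5.7}
h=h^0+\mathcal N(q,Z),\qquad h_m^0:=\frac{\om^m}{n}\sum_{r\leq n-\nu}q_r\,\rho^{2-r}.
\end{equation}
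Here $\mathcal N$ is the sum of those terms in \eqref{5.2} which contain $Z$. It is linear in $q_r\rho^{2-r}$ and polynomial in $Z$. The unknown $q_r$ and $Z$ are regarded as the linear functions of $h$ from Step 2.

The norm $\|h^0\|$ is bounded independently of $R$. By \eqref{5.3} and \eqref{5.6}, on the ball $\|h\|\leq\|h^0\|+1$ both the norm and the Lipschitz constant of $h\mapsto\mathcal N$ are $O(1/R)$. For sufficiently large $R$, equation \eqref{5.7} therefore has a unique solution in this ball.

By the implicit function theorem, this solution depends smoothly on the given coefficients in the norms $|\cdot|_r$. The translates of the given coefficients form a smooth curve in these norms, and \eqref{5.7} is translation invariant. So $\tau\mapsto h(x+\tau,\rho)$ is a smooth curve in $\cA^{n-1}$, that is, all the $x$-derivatives of $h$ belong to $\cA^{n-1}$. By \eqref{5.6}, all $q_r$ are smooth and $\partial_x^iZ=O(1/|\rho|)$ for all $i$. It remains to apply Proposition \ref{PnV} with $E=0$.

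Finally, the construction is invariant under the substitution
\[
q_r\mapsto\overline{q_r},\qquad h_m(x,\rho)\mapsto\overline{h_{n-m}(x,\overline\rho)}.
\]
By uniqueness, real given coefficients lead to real unknown ones.
\end{proof}

\section{Examples and applications}\label{Ex}
{\bf 1.} We begin with the equations of the third order, where the two cases are easily compared.
\begin{Ee}
Let $p$ be absolutely continuous and $q$ integrable, both real, and put
\[
Ly=y'''+py'+\big(\tfrac12p'+\I q\big)y.
\]
This expression is self-adjoint. By Theorem \ref{TmAn}, $K$ can be similar to $J^3$ only if both $p$ and $q$ are analytic on $(a,b)$.
\end{Ee}
\begin{Ee}
Let $p$ be real, smooth and nowhere analytic. By Theorem \ref{TmFree}, there is a real smooth $q$ such that $y'''+py'+qy$ has a transformation operator on $[a,b]$. The first step of the iteration in \eqref{5.7} gives, for large $|k|$,
\[
\wh q(k)=\Big(\frac{\I k}{2}-\frac{|k|}{2\sqrt3}\Big)\wh p(k).
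\]
The first summand corresponds to the self-adjoint choice $q=p'/2$. The second one is nonlocal and destroys self-adjointness.
\end{Ee}
\begin{Ee}
Let $n$ be even and $L=(d^2/dx^2+v)^{n/2}$, where $v$ is real and smooth. Then $K$ is a power of the Volterra operator of a second order equation, and so it is similar to $J^n$ by the classical theory. Since $q_2=nv/2$ is arbitrary, the assumption on $q_2$ in Theorem \ref{TmAn} cannot be dropped.
\end{Ee}

{\bf 2.} We close with two consequences for the earlier results.
\begin{Rk}
Theorem \ref{TmFree} shows that none of the $\lfloor n/2\rfloor$ analyticity assumptions in Malamud's theorem may be omitted. Conversely, his theorem shows that $q_{\lfloor n/2\rfloor+2}$ cannot be added to the list of freely prescribed coefficients. By Theorem \ref{TmCr}, for smooth coefficients his conclusion remains true if the existence of a transformation operator is replaced by the mere similarity of $K$ to $J^n$.
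\end{Rk}
\begin{Rk}
Let $Ly=y^{(n)}+qy$, where $q$ is smooth but not analytic on $(a,b)$, real for even $n$ and purely imaginary for odd $n$. The kernel of $K$ is smooth and equals
\[
\frac{(x-t)^{n-1}}{(n-1)!}+O\big((x-t)^{2n-1}\big).
\]
Nevertheless, by Theorem \ref{TmAn}, $K$ is not similar to $J^n$. Thus the theorems of \cite{SaL57,ALS} on the similarity to the squared integration have no counterpart for smooth kernels when $n\geq3$.
\end{Rk}

\appendix
\section{The Riccati equation in sectors}\label{AppA}
The next lemma is a variant of Birkhoff's construction \cite{Bir}.
\begin{La}\label{LaA}
Let $\Delta$ be a compact interval on which the coefficients are integrable. Let $S$ be a sector in which none of the expressions $\Re(\rho(\om^m-\om^l))$, where $m\in\fc$ and $l\in\fp$, changes sign.
\begin{itemize}
\item[(a)] Equation \eqref{3.1} has a solution $Z=O(1/|\rho|)$ on $\Delta$, which is holomorphic in $\rho\in S$. If the coefficients are smooth near $\Delta$, it may be chosen so that $\partial_x^iZ=O(1/|\rho|)$ for all $i$.
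\item[(b)] If these expressions do not vanish in $S$, then any two solutions which are $O(1/|\rho|)$ on $\Delta$ differ by $O(\E^{-c|\rho|})$ on each compact subset of the interior of $\Delta$.
\end{itemize}
\end{La}
\begin{proof}
Extend the coefficients to compactly supported functions on $\mathbb R$, smoothly in the smooth case. Consider the equations
\begin{equation}\label{A.1}
Z_{ml}(x)=\int_{\mp\infty}^x\E^{\rho(\om^m-\om^l)(x-t)}\,\cQ(Z)_{ml}(t)\,dt.
\end{equation}
For each entry, the lower limit is chosen so that the exponential has modulus at most $1$ in $S$. Since $\|Q\|_{L_1}=O(1/|\rho|)$, the right-hand side is a contraction of the unit ball in the supremum norm. Its fixed point is holomorphic in $\rho$ and is $O(1/|\rho|)$.

In the smooth case, differentiation commutes with the convolutions in \eqref{A.1}. In the equation for $\partial_x^iZ$, the terms containing $\partial_x^iZ$ itself have coefficients which are $O(1/|\rho|)$ in $L_1$, and they can be absorbed. Induction on $i$ completes the proof of (a).

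In case (b) we have $|\Re(\rho(\om^m-\om^l))|\geq\gamma|\rho|$ for some $\gamma>0$. Let $G$ be the difference of the two solutions, and put $\beta(x)=\exp(\gamma|\rho|\,\mathrm{dist}(x,\partial\Delta))$. Then $\beta(x)\E^{-\gamma|\rho||x-t|}\leq\beta(t)$, and $\beta=1$ at the ends of $\Delta$. Integrating the equation for each entry of $G$ from the end at which its exponential decays, we obtain
\[
\sup_\Delta\beta|G|\leq\frac{C}{|\rho|}+\frac{C}{|\rho|}\sup_\Delta\beta|G|.
\]
Hence $\beta G$ is bounded, which proves (b).
\end{proof}

\section{On the triangularity of the similarity operators}\label{AppB}
The following fact is a form of the well-known unicellularity of $J^n$ (see \cite{Kal}). We include a proof which covers integrable coefficients.
\begin{La}\label{LaB}
Let $K=VJ^nV^{-1}$, where $V$ and $V^{-1}$ are bounded in $L_2(a,b)$. Then $V$ and $V^{-1}$ leave each subspace $L_2(x,b)$ invariant. Consequently,
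\[
\|V^{-1}\|^{-1}\|f\|_{L_2(a,x)}\leq\|Vf\|_{L_2(a,x)}\leq\|V\|\,\|f\|_{L_2(a,x)}.
\]
\end{La}
\begin{proof}
Let $f\in L_2(x,b)$. We have $(I-\rho^nK)^{-1}f=f+\rho^ny$, where $(L-\rho^n)y=f$ and $y$ vanishes on $[a,x]$. Gronwall's inequality for \eqref{2.2} gives
\begin{equation}\label{B.1}
\|(I-\rho^nK)^{-1}f\|\leq C|\rho|\,\E^{(b-x)|\rho|}\|f\|\qquad(|\rho|\geq1).
\end{equation}
By similarity, $(I-\rho^nJ^n)^{-1}g$ satisfies a bound of the same form, where $g=V^{-1}f$. Since $(I-\rho J)^{-1}=\sum_{k<n}\rho^kJ^k(I-\rho^nJ^n)^{-1}$, the entire function
\[
\int_a^b\big((I-\rho J)^{-1}g\big)(t)\,dt=\int_a^b\E^{\rho(b-t)}g(t)\,dt
\]
has exponential type at most $b-x$. By the Paley--Wiener theorem, $g=0$ on $(a,x)$. So $V^{-1}$ leaves $L_2(x,b)$ invariant.

The restriction of $K^*$ to $L_2(a,x)$ is the adjoint of the Volterra operator of $L$ on $[a,x]$. Hence it satisfies \eqref{B.1} with $x-a$ in place of $b-x$. The same argument, applied to $V^*K^*=(J^*)^nV^*$, shows that $V^*$ leaves $L_2(a,x)$ invariant. Equivalently, $V$ leaves $L_2(x,b)$ invariant.

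Thus the restriction of $V^{\pm1}f$ to $(a,x)$ depends only on the restriction of $f$ to $(a,x)$, and the two inequalities follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal}
W. Balser, {\it Formal power series and linear systems of meromorphic ordinary differential equations}, Springer, New York, 2000.

\bibitem{Bir}
G.D. Birkhoff, {\it On the asymptotic character of the solutions of certain linear differential equations containing a parameter}, Trans. Amer. Math. Soc. {\bf 9} (1908), 219--231.

\bibitem{Kal}
G.K. Kalisch, {\it On similarity, reducing manifolds, and unitary equivalence of certain Volterra operators}, Ann. of Math. {\bf 66} (1957), 481--494.

\bibitem{Kha}
I.G. Khachatryan, {\it On transformation operators for differential equations of higher order} (Russian), Izv. Akad. Nauk Armyan. SSR Ser. Mat. {\bf 13} (1978).

\bibitem{Mal82}
M.M. Malamud, {\it Necessary conditions for the existence of a transformation operator for higher-order equations}, Funct. Anal. Appl. {\bf 16} (1982).

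\bibitem{Mal90}
M.M. Malamud, {\it On the question of transformation operators for ordinary differential equations} (Russian), Trudy Moskov. Mat. Obshch. {\bf 53} (1990).

\bibitem{Mal94}
M.M. Malamud, {\it Similarity of Volterra operators and related questions of the theory of differential equations of fractional order}, Trans. Moscow Math. Soc. {\bf 55} (1994), 57--122.

\bibitem{Mat}
V.I. Matsaev, {\it On the existence of a transformation operator for differential equations of higher order} (Russian), Dokl. Akad. Nauk SSSR {\bf 130} (1960), 499--502.

\bibitem{Nir}
L. Nirenberg, {\it An abstract form of the nonlinear Cauchy--Kowalewski theorem}, J. Differential Geom. {\bf 6} (1972), 561--576.

\bibitem{Nis}
T. Nishida, {\it A note on a theorem of Nirenberg}, J. Differential Geom. {\bf 12} (1977), 629--633.

\bibitem{ALS}
A.L. Sakhnovich, {\it On a class of canonical systems corresponding to matrix string equations: general-type and explicit fundamental solutions and Weyl--Titchmarsh theory}, arXiv:2010.05217.

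\bibitem{SaL57}
L.A. Sakhnovich, {\it The spectral analysis of Volterra operators and some inverse problems} (Russian), Dokl. Akad. Nauk SSSR {\bf 115} (1957), 666--669.

\bibitem{SaL58}
L.A. Sakhnovich, {\it The inverse problem for differential operators of order $n>2$ with analytic coefficients} (Russian), Mat. Sb. {\bf 46} (1958), 61--76.

\bibitem{SaL61}
L.A. Sakhnovich, {\it The transformation operator method for equations of higher order} (Russian), Mat. Sb. {\bf 55} (1961), 347--360.

\bibitem{SaL61a}
L.A. Sakhnovich, {\it Necessary conditions for the existence of a transformation operator for an equation of fourth order} (Russian), Uspekhi Mat. Nauk {\bf 16} (1961), no.~5.

\bibitem{Sim}
B. Simon, {\it A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. {\bf 150} (1999), 1029--1057.

\bibitem{Sit}
S.M. Sitnik, {\it Transmutations and applications: a survey} (Russian), arXiv:1012.3741.

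\end{thebibliography}
\end{document}
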